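\documentclass{lmcs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Goal}{\mathit{Goal}}
\newcommand{\Ans}{\mathit{Ans}}
\newcommand{\COUNT}{\textsc{Count}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Guarded Datalog with Bag Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equivalence of recursive database queries when derivations are counted. Under set semantics, equivalence of Datalog programs is undecidable, and guardedness is a standard way of restoring decidability. Under bag semantics, which is what duplicates and aggregates require, equivalence is well understood for unions of conjunctive queries. We ask whether guardedness still suffices when both recursion and multiplicities are present.

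We prove that it does. Bag equivalence and bag-set equivalence are decidable for frontier-guarded Datalog, and for the larger class of clique-guarded programs. Arities are unrestricted, recursion may be nonlinear, and multiplicities may be infinite. For frontier-guarded programs we also decide equality of provenance series. All three problems reduce to asking whether two programs unfold to each structure the same number of times. We solve this problem by cutting structures along cliques and summarizing the parts by modules over polynomial rings.
\end{abstract}

\maketitle

\section{Introduction}

The question addressed in this paper comes from query optimization. An optimizer may replace one query by another only if the two agree on every database, and in practice an answer carries more information than a set of tuples. SQL keeps duplicates, aggregates depend on the number of ways in which a tuple is produced, and provenance records each of these ways. For Datalog, the standard formalization takes the multiplicity of an answer to be the number of its proof trees \cite{MPR90}, which may be infinite. Replacing database facts by indeterminates turns this number into a formal power series, the provenance of the answer \cite{GKT07}. We would like to know when one can test whether two programs derive every answer the same number of times.

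Without recursion, the situation is clear. Two conjunctive queries are bag equivalent exactly when they are isomorphic \cite{CV93}. This extends to unions of conjunctive queries and to their provenance \cite{Green11}. Bag containment, in contrast, is already undecidable for such unions \cite{IR95}, so equivalence cannot be approached through two containment tests.

With recursion but without multiplicities, the situation is clear too. Equivalence of Datalog programs is undecidable \cite{Shmueli93}. It is decidable for monadic programs \cite{CGKV88}, and more generally for \emph{frontier-guarded} ones, in which the head variables of each rule occur together in a database atom of its body \cite{BCO12,BKR15}. These results use automata that run on the unfoldings of one program and check that the other program is satisfied there \cite{CGKV88,Courcelle91}. Such an automaton does not say how often it is satisfied. To our knowledge, it has remained open whether equivalence of frontier-guarded programs is decidable under bag semantics or under provenance semantics.

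A natural tool for counting is Hilbert's basis theorem. It decides equivalence of tree-to-string transducers \cite{SMK18}, and of some transducers that output unordered forests or graphs \cite{BPS18,BS20}. There, however, the two machines read the same input. Two Datalog programs have no common input tree: they may build the same structure from different ends and in unrelated orders. Moreover, a proof may consult the boundary of a substructure any number of times. The effect of a substructure is therefore a polynomial of unbounded degree, and linear algebra in a fixed dimension does not describe it.

\subsubsection*{\underline{Summary of results}}
We show that bag equivalence and bag-set equivalence are decidable for \emph{clique-guarded} programs, in which any two head variables of a rule occur together in some body atom. This class contains all frontier-guarded and all monadic programs. We also show that provenance equivalence is decidable for frontier-guarded programs. In both results the rules that define the output need not be guarded.

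We first reduce these problems to a single counting problem about unfoldings. The reduction combines homomorphism counting, in the manner of Lov\'asz \cite{Lovasz67}, with tree automata that isolate the databases on which multiplicities are finite.

We then solve the counting problem. After splitting rules along clique separators \cite{Tarjan85}, no rule can be applied across a clique that separates a structure. A part of the structure thus acts on its boundary through a vector of polynomials, regardless of the direction in which a proof crosses it. Our main technical point is that it is enough to remember the \emph{module} generated by such vectors. The module of a composite part can be computed from the modules of its constituents, although unboundedly many of them may be attached at once. A saturation procedure then terminates by Hilbert's theorem.

\subsubsection*{\underline{Organization}}
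Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:count} introduces the counting problem. Section~\ref{sec:red} reduces equivalence of programs to it. Section~\ref{sec:dec} proves that it is decidable and derives the main theorem. Section~\ref{sec:concl} collects the results.

\section{Preliminaries}
\label{sec:prelim}

\subsubsection*{\underline{Databases and graphs}}
Fix a finite set of \emph{extensional} relation symbols. A \emph{fact} has the form $R(\bar a)$, with $R$ extensional. A \emph{bag database} $D$ assigns a multiplicity $D(\varphi)\in\N$ to each fact $\varphi$, with finite support. If all multiplicities are $0$ or $1$, then $D$ is a \emph{set database}, and we identify it with its support. Its elements are those that occur in its facts. A homomorphism of set databases is a map of elements that sends facts to facts, and $\hom(G,D)$ is the number of homomorphisms from $G$ to $D$. In the \emph{Gaifman graph} of $D$, two distinct elements are adjacent if they occur in a common fact.

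Graphs are finite and undirected, and the empty set counts as a clique. A \emph{split} of a graph is a partition $(V_1,K,V_2)$ of its vertices such that $V_1$ and $V_2$ are nonempty, $K$ is a clique, and no edge joins $V_1$ to $V_2$. A graph without a split is \emph{prime}. A set of vertices is prime if it induces a prime graph. Every clique is prime.

\begin{lem}\label{lem:prime}
Consider a tree decomposition of a graph in which adjacent bags always intersect in a clique. Then every prime set is contained in a bag.
\end{lem}
\begin{proof}
Each edge of the tree determines two sides, which intersect in a clique. A prime set $U$ is contained in one of them, since otherwise it would have a split. Orient the edge towards such a side. The bag of a sink contains $U$.
\end{proof}

\subsubsection*{\underline{Programs and their semantics}}
A \emph{program} is a finite list of rules $A(\bar x)\leftarrow\gamma_1,\dots,\gamma_n$, with $n\geq 0$. Here $A$ is an \emph{intensional} predicate, and each $\gamma_i$ is an extensional or intensional atom. Rules contain no constants, and every head variable occurs in the body. The other variables are \emph{existential}. One intensional predicate, which occurs in no body, is the \emph{output}. The program is \emph{Boolean} if its output is nullary.

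A \emph{proof tree} over $D$ is a finite ordered tree whose nodes are labeled by rules, each with a valuation of its variables. The extensional atoms of each node must become facts in the support of $D$. A node has one child for each intensional atom of its body, and the instantiated head of the child is that atom. The \emph{weight} of a proof tree is the product of $D(\varphi)$ over all occurrences of facts $\varphi$ in it. For a tuple $\bar a$, the value
\[
P(D,\bar a)\ \in\ \N\cup\{\infty\}
\]
is the sum of the weights of the proof trees for the output atom with arguments $\bar a$. For Boolean programs we write $P(D)$.

Two programs with outputs of the same arity are \emph{bag equivalent} if they have the same values on all bag databases. They are \emph{bag-set equivalent} if they have the same values on all set databases.

Now let $D$ be a set database, and use an indeterminate $p_\varphi$ as the weight of each fact $\varphi$ of $D$. The sum of the weights of the proof trees is then the \emph{provenance series} of $\bar a$. Two programs are \emph{provenance equivalent} if all their provenance series agree. This is the same as agreeing over every commutative $\omega$-continuous semiring \cite{GKT07}.

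\subsubsection*{\underline{Guarded programs}}
The following conditions apply to all rules except those for the output. A program is
\begin{itemize}
\item \emph{frontier-guarded} if each rule has an extensional body atom that contains all the head variables;
\item \emph{clique-guarded} if, in each rule, any two head variables occur together in some body atom, extensional or intensional.
\end{itemize}
Frontier-guarded programs are clique-guarded. So are \emph{monadic} programs, whose intensional predicates other than the output have arity at most one.

\begin{exa}
The following two programs are frontier-guarded:
\[
\begin{array}{l@{\qquad\quad}l}
T(x,y)\leftarrow F(x,y),A(y) & U(x,y)\leftarrow F(x,y),B(y)\\
T(x,y)\leftarrow F(x,y),E(z,y),T(x,z) & U(x,y)\leftarrow F(x,y),E(y,z),U(x,z)\\
O(x)\leftarrow T(x,y),B(y) & O(x)\leftarrow U(x,y),A(y).
\end{array}
\]
Both count the $E$-walks from $A$ to $B$ that stay among the $F$-neighbors of $x$. They are equivalent under all three semantics, although they traverse each walk in opposite directions and their intermediate predicates differ.
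\end{exa}

\subsubsection*{\underline{Rings, modules, and fixed points}}
All rings are commutative. For a ring $R$ and a finite set $V$, let
\[
R\langle V\rangle\ =\ R[\delta_v : v\in V]\,/\,(\delta_v^2 : v\in V).
\]
This is a free $R$-module whose basis consists of the products $\delta^U=\prod_{v\in U}\delta_v$, for $U\subseteq V$.

Let $R$ be a finitely generated $\Q$-algebra, given by a presentation. By Hilbert's basis theorem, submodules of $R^n$ are finitely generated, and ascending chains of them stabilize. Membership in a submodule given by generators is decidable using Gr\"obner bases \cite{AL94}.

We also need a standard fixed-point principle.

\begin{lem}\label{lem:fix}
Let $\Lambda$ be a ring that is complete and separated with respect to an ideal $\mathfrak a$, and let $F\in\Lambda[t_1,\dots,t_n]^n$. Suppose that, modulo $\mathfrak a$, each $F_i$ depends only on $t_1,\dots,t_{i-1}$. Then $t=F(t)$ has exactly one solution in $\Lambda^n$, and iterating $F$ converges to it.
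\end{lem}
\begin{proof}
Suppose that $t\equiv t'$ modulo $\mathfrak a^j$. By induction on $i$, the first $i$ coordinates of $F^i(t)$ and $F^i(t')$ agree modulo $\mathfrak a^{j+1}$. Hence $F^n$ is a contraction, and its unique fixed point is the unique fixed point of $F$.
\end{proof}

\section{The counting problem}
\label{sec:count}

We now define the problem to which all three notions of equivalence will be reduced. Call a program \emph{rectified} if no intensional atom has a repeated variable, and let $P$ be Boolean and rectified.

A \emph{skeleton} for a predicate $A$ is a proof tree without valuations: its nodes carry only rules, and its root carries a rule for $A$. A skeleton \emph{of $P$} is a skeleton for the output. Given a skeleton $\tau$, take a fresh copy of the variables at each node, and identify the head variables of each child with the arguments of the corresponding atom of its parent. The extensional atoms then form a set database $G_\tau$, the \emph{expansion} of $\tau$.

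The variables of the nodes are the bags of a tree decomposition of $G_\tau$. If $\tau$ is a skeleton of $P$, then each element of $G_\tau$ is existential at exactly one node. The proof trees with skeleton $\tau$ over a set database $D$ correspond to the homomorphisms from $G_\tau$ to $D$. So, writing $N_P(G)$ for the number of skeletons of $P$ whose expansion is isomorphic to $G$, we have
\begin{equation}\label{eq:hom}
P(D)\ =\ \sum_G N_P(G)\cdot\hom(G,D),
\end{equation}
where $G$ ranges over isomorphism types.

It is convenient to carry a graph along with the facts. A \emph{host} is a graph together with a set of facts over its vertices, such that the arguments of each fact form a clique. Subhosts are always induced: they keep all edges and facts on the chosen vertices.

A \emph{block program} is a Boolean rectified program in which every rule $r$ comes with a \emph{prime} graph $H_r$ on its variables. We require that the variables of each atom of $r$, including the head, form a clique of $H_r$. Head variables need not occur in the body. The expansion of a skeleton is now a host, whose graph is the union of the graphs $H_r$ at its nodes, and $N_P(G)$ refers to isomorphism of hosts. Adjacent bags intersect in a set that is a clique in both rules. Hence the graph of each node is an \emph{induced} subgraph of the expansion.

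A block program is \emph{proper} if its predicates can be ordered so that, in every rule without existential variables, the intensional predicates of the body precede that of the head. In this case only finitely many skeletons have a given number of existential variables, so all the numbers $N_P(G)$ are finite.

\medskip
\centerline{\fbox{\begin{tabular}{ll}
{\sc Problem:} & \COUNT\\
{\sc Input:} & proper block programs $P_1$ and $P_2$\\
{\sc Question:} & is $N_{P_1}(G)=N_{P_2}(G)$ for every host $G$?
\end{tabular}}}

\section{Datalog equivalence and the counting problem}
\label{sec:red}

The goal of this section is the following result.

\begin{thm}\label{thm:red}
Each of the following problems is decidable with an oracle for \COUNT:
\begin{enumerate}[\em(1)]
\item provenance equivalence of frontier-guarded programs;
\item bag equivalence and bag-set equivalence of clique-guarded programs.
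\end{enumerate}
\end{thm}

We begin with transformations that are common to both parts.

\subsection{Normal forms}

\begin{lem}\label{lem:normal}
In Theorem~\ref{thm:red} we may assume that the programs are Boolean and rectified. In part~(1) we may also assume that every rule, including the output rules, has an extensional atom that contains its head variables.
\end{lem}
\begin{proof}
Take a new extensional symbol $\Ans$, and replace each output rule $O(\bar x)\leftarrow\bar\gamma$ by $\Goal\leftarrow\Ans(\bar x),\bar\gamma$. The new value is the sum of the old values at the tuples of $\Ans$, each multiplied by the weight of its $\Ans$-fact. Since $\Ans$ may consist of a single tuple, equivalence is unaffected.

For an intensional predicate $A$ and a partition $\pi$ of its positions, let $A_\pi$ be a new predicate with one position per class. We first remove repetitions from heads. For each rule, and each choice of a partition for every intensional body atom, identify the variables that these partitions equate. Rewrite the body atoms using the chosen partitions, and the head using the partition that describes its repetitions. Each old proof tree acquires its partitions in exactly one way, from the leaves up.

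Next we remove repetitions from bodies. An atom whose repetitions are described by $\pi$ is rewritten with $A_\pi$. The rules for $A_\pi$ are those for $A$, with the head variables identified according to $\pi$, and with their bodies rewritten in the same way.

Both steps give bijections between proof trees that preserve the facts used. They also preserve guards.
\end{proof}

The \emph{tagged} program $P^\circ$ is obtained from $P$ by replacing each extensional atom $R(\bar x)$ by $R^\circ(\bar x,z)$, with a new existential variable $z$ for each occurrence. A set database $D^\circ$ for the new symbols defines a bag database $D$, in which the multiplicity of $R(\bar a)$ is the number of facts $R^\circ(\bar a,c)$. Then $P^\circ(D^\circ)=P(D)$, and every bag database arises in this way. Thus $P_1$ and $P_2$ are bag equivalent iff $P_1^\circ$ and $P_2^\circ$ are bag-set equivalent. Tagging preserves both notions of guardedness.

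We say that $P$ \emph{diverges} on a set database $D$ if $P(D)=\infty$. By \eqref{eq:hom}, this means that infinitely many skeletons have an expansion that maps to $D$. Hence divergence is preserved by homomorphisms: if $P$ diverges on $D$ and $D$ maps to $D'$, then $P$ diverges on $D'$.

\begin{lem}\label{lem:split}
Let $P$ be Boolean, rectified and clique-guarded. One can construct a block program $P^\flat$ whose skeletons are in bijection with those of $P$. Corresponding skeletons have the same expansion, and the graph of the host is the Gaifman graph. Moreover, $P^\flat$ can be made proper in each of the following cases:
\begin{enumerate}[\em(a)]
\item every rule of $P$ has a body atom that contains all its head variables and an existential variable;
\item $P$ diverges on none of its own expansions.
\end{enumerate}
\end{lem}
\begin{proof}
For a rule $r$, join two variables in $H_r$ if they occur in a common body atom. The head is a clique by guardedness. By induction on skeletons, any two arguments of an intensional atom, equal or not, occur together in a fact of the expansion below it. So the union of the graphs $H_r$ over a skeleton is the Gaifman graph of its expansion.

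Suppose that $H_r$ has a split $(V_1,K,V_2)$. The head is a clique, so we may assume that it avoids $V_2$. Introduce a predicate $A'$ whose arguments are the variables of $K$, and replace $r$ by two rules:
\begin{itemize}
\item a rule with head $A'(K)$ and graph $H_r[K\cup V_2]$, whose body consists of the atoms of $r$ that meet $V_2$;
\item a rule with the head of $r$ and graph $H_r[V_1\cup K]$, whose body consists of $A'(K)$ and the remaining atoms.
\end{itemize}
This preserves skeletons, expansions and their graphs. Both new rules have fewer variables than $r$, so after finitely many steps all graphs are prime. Finally, delete the rules that occur in no skeleton of the program.

In case (a), the head of $r$ and the given existential variable form a clique. At each step we choose $V_2$ to avoid this clique. Then every rule for an original predicate keeps an existential variable. The new predicates do not depend cyclically on each other except through original ones, so $P^\flat$ is proper.

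In case (b), suppose that $P^\flat$ is not proper. Then there is a dependency cycle of rules without existential variables. All rules occur in skeletons, so there are skeletons with a downward path that follows this cycle as often as we like. Along such a path, the arguments of each head are among those of the first head. Hence some skeleton $\tau$ has two nodes, one above the other, with the same head atom in $G_\tau$. Repeating the part between them gives infinitely many skeletons whose expansions map to $G_\tau$. Thus $P$ diverges on $G_\tau$, a contradiction.
\end{proof}

We shall use one more construction. Given a set database $D$ and positive integers $\bar n=(n_v)_{v\in D}$, the \emph{blow-up} $D[\bar n]$ has $n_v$ copies of each element $v$. Its facts are all those that project to facts of $D$. A homomorphism $h:G\to D$ has exactly $\prod_{u\in G}n_{h(u)}$ lifts to $D[\bar n]$.

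\subsection{Provenance equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:red}(1)]
Let $P$ be as in Lemma~\ref{lem:normal}. If we keep the repetitions among the extensional atoms of a skeleton, we obtain a bag database. Up to isomorphism, it determines the expansion of the corresponding skeleton of $P^\circ$, and conversely. Let $N^\circ_P(G)$ be the number of skeletons that yield the bag database $G$. The provenance series on $D$ is
\[
\sum_G N^\circ_P(G)\sum_{h}\ \prod_{\varphi}p_{h(\varphi)}^{\,G(\varphi)},
\]
where $h$ ranges over the homomorphisms from the support of $G$ to $D$. Hence programs with the same numbers $N^\circ$ are provenance equivalent.

Conversely, these numbers can be read off the series. Fix $G$, take a blow-up of its support, and replace the indeterminate of each fact by that of its projection. Every rule has an extensional atom, so only finitely many skeletons contribute to the coefficient of $\prod_\varphi p_\varphi^{G(\varphi)}$. This coefficient is therefore a polynomial in $\bar n$. In that polynomial, the coefficient of $\prod_v n_v$ counts the skeletons together with an isomorphism from their bag database to $G$. It equals $N^\circ_P(G)\cdot|\Aut(G)|$.

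Thus $P_1$ and $P_2$ are provenance equivalent iff $N_{P_1^\circ}=N_{P_2^\circ}$. The tagged programs satisfy condition (a) of Lemma~\ref{lem:split}, so this is an instance of \COUNT.
\end{proof}

\subsection{Bag equivalence}

Under bag semantics an infinite value can hide a difference between the numbers $N_P$. We therefore treat divergence separately, using the standard translation of logic on tree-like structures into tree automata \cite{Courcelle91,GHO02}.

\begin{lem}\label{lem:div}
Let $P_1$ and $P_2$ be Boolean, rectified and clique-guarded.
\begin{enumerate}[\em(1)]
\item It is decidable whether $P_1$ and $P_2$ diverge on the same set databases.
\item The skeletons of $P_i$ on whose expansion $P_i$ does not diverge form an effectively regular set of trees.
\end{enumerate}
\end{lem}
\begin{proof}
Call a tuple \emph{covered} if any two of its entries, equal or not, occur together in a fact. We use second-order sentences whose relation variables range over sets of covered tuples.

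If the intensional body atoms of a rule instance are covered and its extensional atoms hold, then its head is covered. So an atom is derivable iff it belongs to every set of covered atoms that is closed under the rules. Further, $P_i$ diverges iff there is a set $Z$ of covered atoms that contains the output and has the following property: every atom of $Z$ is the head of a rule instance whose body atoms are all true or derivable, and one of them is in $Z$. Indeed, such a set yields proof trees of unbounded height. Conversely, one can take for $Z$ the atoms that have infinitely many proof trees. Hence divergence is expressed by a sentence $\theta_i$ of our logic.

A tree decomposition with bags of bounded size is coded by a tree over a finite alphabet, and a skeleton is such a code. An element is represented by a node and a position in its bag, and equality of elements is definable in monadic second-order logic (MSO). A covered tuple is a clique of the Gaifman graph, so it lies in a bag. An $m$-ary relation of covered tuples is therefore represented by one set of nodes for each $m$-tuple of positions. Our sentences thus translate into MSO on trees, and then into tree automata \cite{TW68}. This proves (2). It also shows that satisfiability of our sentences over databases of any given tree-width is decidable.

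For (1), let $k$ bound the number of variables in a rule. Suppose that $P_1$ diverges on $D$ and $P_2$ does not. Some proof tree of $P_1$ over $D$ has the same head atom at two nodes, one above the other. Take the expansion of its skeleton, and identify the head tuples of these two nodes. The resulting database $G$ maps to $D$, so $P_2$ does not diverge on $G$. On the other hand, $P_1$ does, because the part between the two nodes can be repeated. Adding the identified tuple to every bag gives a tree decomposition of $G$ with bags of size at most $2k$. So it suffices to test $\theta_1\wedge\neg\theta_2$ and $\theta_2\wedge\neg\theta_1$ over databases of tree-width less than $2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}(2)]
By tagging, it is enough to treat bag-set equivalence. We first apply Lemma~\ref{lem:div}(1). If the programs diverge on different databases, they are not equivalent. Otherwise, let $\FF$ be the class of set databases on which neither diverges. Any database that maps to a member of $\FF$ belongs to $\FF$. We claim that
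\begin{equation}\label{eq:fin}
P_1\text{ and }P_2\text{ are bag-set equivalent}\iff N_{P_1}(G)=N_{P_2}(G)\text{ for all }G\in\FF .
\end{equation}

The implication from right to left follows from \eqref{eq:hom}, since for $D\in\FF$ only structures $G\in\FF$ contribute. For the converse, take $G\in\FF$ with $N_{P_1}(G)\neq N_{P_2}(G)$ and with as few facts as possible. Finitely many skeletons map to $G$, so
\[
P_1(G[\bar n])-P_2(G[\bar n])=\sum_{G'}\bigl(N_{P_1}(G')-N_{P_2}(G')\bigr)\sum_{h:G'\to G}\ \prod_{u\in G'}n_{h(u)}
\]
is a polynomial in $\bar n$. The monomial $\prod_v n_v$ comes from bijective homomorphisms $h$. For such an $h$, either $G'$ has fewer facts than $G$, or $h$ is an isomorphism. By minimality, its coefficient is $(N_{P_1}(G)-N_{P_2}(G))\cdot|\Aut(G)|\neq0$. So the programs differ on some blow-up of $G$, which proves \eqref{eq:fin}.

Now take a deterministic bottom-up automaton for the set in Lemma~\ref{lem:div}(2). Annotate the intensional predicates of $P_i$ with its states, and add a new output that is derived from the old one in any accepting state. The resulting program $P_i'$ is clique-guarded. Its skeletons correspond bijectively to the skeletons of $P_i$ with expansion in $\FF$. Hence it satisfies condition (b) of Lemma~\ref{lem:split}, and the right-hand side of \eqref{eq:fin} says that $N_{P_1'}=N_{P_2'}$. This is an instance of \COUNT.
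\end{proof}

\section{Deciding the counting problem}
\label{sec:dec}

\begin{thm}\label{thm:count}
The problem \COUNT\ is decidable.
\end{thm}

Together with Theorem~\ref{thm:red}, this gives our main result.

\begin{thm}\label{thm:main}
Bag equivalence and bag-set equivalence are decidable for clique-guarded Datalog programs, and in particular for frontier-guarded and for monadic programs. Provenance equivalence is decidable for frontier-guarded programs.
\end{thm}

The proof of Theorem~\ref{thm:count} has three steps. We first describe how a part of a host acts on its boundary. We then study the elimination of unknowns from the resulting equations. Finally, we use this to compute a finite summary of all parts.

\subsection{Pieces and their behavior}

Let $P_1$ and $P_2$ be proper block programs with disjoint intensional predicates. Add to every rule a new variable $z$, adjacent to all its other variables, and append $z$ to the arguments of every intensional atom. For $i=1,2$, add the rule $\Out_i\leftarrow\Goal_i(z)$, where $\Goal_i$ is the old output and $\Out_i$ is the new one.

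The graphs remain prime, since a split would have $z$ in its clique. Each expansion gains one vertex, adjacent to all others. If we record this vertex by a new unary fact in the rules for $\Out_i$, the answer to \COUNT\ is unchanged. Now every rule has a variable, and the only nullary intensional predicates are $\Out_1$ and $\Out_2$. We treat the union of the two programs as one proper program, and let $k$ be the largest number of variables in a rule.

For a host $\Gamma$, let $\At(\Gamma)$ be the set of intensional ground atoms whose arguments are distinct and form a clique of $\Gamma$. Put
\[
R_\Gamma\ =\ \Q[s_\alpha:\alpha\in\At(\Gamma)]\,\langle\Gamma\rangle .
\]
Thus there is an unknown $s_\alpha$ for each atom, and a variable $\delta_v$ of square zero for each vertex.

A \emph{match} of a rule $r$ in $\Gamma$ is an isomorphism $\mu$ from $H_r$ onto an induced subgraph of $\Gamma$ that sends the extensional atoms of $r$ to facts. Its \emph{head} is the image of the head of $r$, and its \emph{term} is
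\[
\prod_{y}\delta_{\mu(y)}\cdot\prod_{\gamma}s_{\mu(\gamma)}\ \in\ R_\Gamma .
\]
Here $y$ ranges over the existential variables of $r$, and $\gamma$ over the intensional atoms of its body. The \emph{equation of $\alpha$} states that $s_\alpha$ is the sum of the terms of all matches with head $\alpha$. By properness, these equations are triangular modulo the nilpotent ideal generated by the $\delta_v$.

A \emph{frame} is a host with at most $k$ vertices. An \emph{interface} is a frame whose graph is complete. \emph{Pieces} over an interface $S$ are hosts that contain $S$ as a subhost, and are defined inductively.
\begin{itemize}
\item The only piece of height $0$ is $S$ itself.
\item To form a piece of height at most $h+1$, take a frame $B$ that contains $S$. Choose any number of interfaces $T_1,\dots,T_r$ contained in $B$, not necessarily distinct. Along each $T_i$ attach a piece $\Gamma_i$ over $T_i$ of height at most $h$. The sets $\Gamma_i\setminus T_i$ are disjoint from each other and from $B$.
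\end{itemize}
Every expansion of $P_1$ or $P_2$ is a piece over an interface with no vertices: the frames are the subhosts induced by the bags.

Let $\Gamma$ be a piece over $S$. Call a match \emph{inner} if its image is not contained in $S$. By Lemma~\ref{lem:fix}, the equations of the atoms outside $\At(S)$ have a unique solution in $R_S\langle\Gamma\setminus S\rangle$, where the $s_\alpha$ with $\alpha\in\At(S)$ remain free. For $\alpha\in\At(S)$, sum the terms of the inner matches with head $\alpha$, and substitute this solution. We call the resulting vector the \emph{behavior} of $\Gamma$, and write it as
\[
b(\Gamma)\ =\ \sum_{U\subseteq\Gamma\setminus S}b_U(\Gamma)\,\delta^U,\qquad b_U(\Gamma)\in R_S^{\At(S)}.
\]
An inner match with head in $\At(S)$ sends an existential variable outside $S$, so $b_\emptyset(\Gamma)=0$. Note that an inner match may also send existential variables \emph{into} $S$. This is why $R_S$ contains the variables $\delta_v$ for $v\in S$. It lets one vector describe proofs that cross the interface in either direction.

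Let $\LL^h_S$ be the $R_S$-submodule of $R_S^{\At(S)}$ generated by the vectors $b_U(\Gamma)$, for all pieces $\Gamma$ over $S$ of height at most $h$. These modules increase with $h$. Put $\LL_S=\bigcup_h\LL_S^h$.

\begin{lem}\label{lem:test}
We have $N_{P_1}=N_{P_2}$ iff, for every interface $S$ with no vertices, all vectors of $\LL_S$ have equal coordinates at $\Out_1$ and $\Out_2$.
\end{lem}
\begin{proof}
Let $\Gamma$ be a piece over such an interface. All its matches are inner, and $\Out_1,\Out_2$ occur in no body. For $\alpha\in\At(\Gamma)$, consider the pairs $(\tau,h)$ in which $\tau$ is a skeleton for the predicate of $\alpha$, and $h$ maps its variables to $\Gamma$, sends the head of the root to $\alpha$, and is a match at every node. Give such a pair the weight $\prod_u\delta_{h(u)}$, where $u$ ranges over the existential variables of all nodes. By properness, only finitely many weights are nonzero. Decomposing $\tau$ at its root shows that the sums of these weights satisfy the equations. By uniqueness, $b(\Gamma)_{\Out_i}$ is the sum for $\alpha=\Out_i$.

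For $\alpha=\Out_i$, the weight is nonzero iff $h$ is injective. The bags of $G_\tau$ are prime sets, and by Lemma~\ref{lem:prime} every prime set lies in a bag. So $h$ is a match at every node iff it preserves facts and maps every prime set of $G_\tau$ isomorphically onto an induced subgraph. This condition refers only to the host $G_\tau$, not to $\tau$. Let $e(G,\Gamma)$ be the sum of $\delta^{h(G)}$ over the injective maps $h:G\to\Gamma$ that satisfy it. Then
\[
b(\Gamma)_{\Out_1}-b(\Gamma)_{\Out_2}\ =\ \sum_G\bigl(N_{P_1}(G)-N_{P_2}(G)\bigr)\,e(G,\Gamma).
\]
If $N_{P_1}=N_{P_2}$, this vanishes for all $\Gamma$.

Otherwise, choose $G$ with $N_{P_1}(G)\neq N_{P_2}(G)$ and with the least total number of edges and facts. It is an expansion, so we may take $\Gamma=G$. A bijection counted by $e(G',G)$ preserves edges and facts. Hence either $G'$ has fewer of them than $G$, or the bijection is an isomorphism. The coefficient of $\prod_{v\in G}\delta_v$ in the difference is therefore $(N_{P_1}(G)-N_{P_2}(G))\cdot|\Aut(G)|\neq0$.
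\end{proof}

It remains to compute generators of the modules $\LL_S$.

\subsection{Coefficient modules}
\label{sec:coef}

Fix a frame $B$ and an interface $S$ contained in it. Let $\Lambda=R_S\langle B\setminus S\rangle$, and let $t$ be the list of the unknowns $s_\alpha$ with $\alpha\in\At(B)\setminus\At(S)$. Then $R_B=\Lambda[t]$. For a vector $v$ indexed by $\At(B)$, we write $v^{\out}$ for its restriction to $\At(S)$, and $v^{\inn}$ for the remaining coordinates.

Define $f\in R_B^{\At(B)}$ by letting $f_\alpha$ be the sum of the terms of the matches in $B$ that have head $\alpha$ and are not contained in $S$. Given a list $\bar g=(g_1,\dots,g_q)$ of vectors in $R_B^{\At(B)}$, take new variables $\bar x=(x_1,\dots,x_q)$ and put
\[
F\ =\ f+x_1g_1+\dots+x_qg_q .
\]
One should think of $x_ig_i$ as the contribution of an attached piece. Apply Lemma~\ref{lem:fix} to the ring $\Lambda[[\bar x]]$ and the ideal generated by all $\delta_v$ and $x_i$. It shows that $t=F^{\inn}(t)$ has a unique solution $t_{\bar g}$. Write
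\[
\Psi_{\bar g}\ =\ F^{\out}(t_{\bar g})\ =\ \sum_{a\in\N^q}\ \sum_{U\subseteq B\setminus S}c_{a,U}\,\bar x^a\,\delta^U,\qquad c_{a,U}\in R_S^{\At(S)} .
\]
The \emph{coefficient module} $\CC(\bar g)$ is the $R_S$-module generated by all the $c_{a,U}$.

The series $\Psi_{\bar g}$ is far from linear in $\bar g$. Nevertheless, its coefficient module depends only on the module that $\bar g$ generates.

\begin{lem}\label{lem:indep}
If every vector of $\bar g'$ lies in the $R_B$-module generated by $\bar g$, then $\CC(\bar g')\subseteq\CC(\bar g)$.
\end{lem}
\begin{proof}
Write $g'_j=\sum_i h_{ji}g_i$ with $h_{ji}\in R_B$, and let $\bar x'$ be the variables for $\bar g'$. Put
\[
\xi_i\ =\ \sum_j x'_j\,h_{ji}(t_{\bar g'})\ \in\ \Lambda[[\bar x']] .
\]
These series have no constant term, so they can be substituted for $\bar x$. By construction,
\[
\sum_j x_j'\,g_j'(t_{\bar g'})=\sum_i\xi_i\,g_i(t_{\bar g'}).
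\]
Hence $t_{\bar g'}$ solves the system $t=f^{\inn}(t)+\sum_i\xi_ig_i^{\inn}(t)$. So does $t_{\bar g}(\bar\xi)$. By Lemma~\ref{lem:fix} the two are equal, and therefore
\[
\Psi_{\bar g'}\ =\ \Psi_{\bar g}(\bar\xi)\ =\ \sum_{a,U}c_{a,U}\,\bar\xi^{\,a}\,\delta^U .
\]
Each coefficient of this series is a finite $R_S$-linear combination of the $c_{a,U}$.
\end{proof}

For a submodule $\MM\subseteq R_B^{\At(B)}$, we may thus define $\CC_{B,S}(\MM)=\CC(\bar g)$, where $\bar g$ is any finite list of generators of $\MM$. To compute it, we close a module under derivations, as is done for ideals in \cite{NY99}.

\begin{lem}\label{lem:compute}
Given $\bar g$, one can compute generators of $\CC(\bar g)$.
\end{lem}
\begin{proof}
Let $J$ be the Jacobian matrix of $F^{\inn}$ with respect to $t$, and let $\Delta=\det(I-J)$. Modulo the $\delta_v$ and the $x_i$, the matrix $J$ is strictly triangular, so $\Delta\equiv1$. Substituting $t_{\bar g}$ for $t$ therefore defines a homomorphism
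\[
\ev:\ A=\Lambda[t,\bar x,\Delta^{-1}]\ \longrightarrow\ \Lambda[[\bar x]].
\]
Define $\Lambda$-linear derivations $D_1,\dots,D_q$ of $A$ by
\[
D_ix_i=1,\qquad D_ix_j=0\ \ (j\neq i),\qquad D_it=(I-J)^{-1}g_i^{\inn}.
\]
Differentiating the identity $t_{\bar g}=F^{\inn}(t_{\bar g})$ shows that $\ev\circ D_i=\frac{\partial}{\partial x_i}\circ\ev$.

Let $\mathcal N_j\subseteq A^{\At(S)}$ be the $A$-module generated by the vectors $D_{i_1}\cdots D_{i_l}F^{\out}$ with $l\leq j$. Since $A$ is a finitely generated $\Q$-algebra, we can find $j$ with $\mathcal N_{j+1}=\mathcal N_j$. By the Leibniz rule, $\mathcal N_j$ is then closed under all the $D_i$. It thus contains all iterated derivatives of $F^{\out}$.

Now apply $\ev$ and set $\bar x=0$. Up to positive integer factors, the iterated derivatives become the coefficients of the monomials $\bar x^a$ in $\Psi_{\bar g}$. Hence each of these coefficients is a $\Lambda$-linear combination of those of degree at most $j$. Expanding in the basis $\delta^U$ shows that $\CC(\bar g)$ is generated by the $c_{a,U}$ with $a_1+\dots+a_q\leq j$. These can be computed by iterating $F^{\inn}$ modulo terms of degree greater than $j$.
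\end{proof}

\subsection{Saturation}

If $T$ is an interface contained in a frame $B$, then $R_T\subseteq R_B$. We regard vectors indexed by $\At(T)$ as vectors indexed by $\At(B)$, by padding them with zeros. Let $\MM_B^h$ be the $R_B$-module generated by the modules $\LL^h_T$, for all interfaces $T$ contained in $B$.

\begin{lem}\label{lem:step}
For every interface $S$ and every $h\geq0$,
\[
\LL^{h+1}_S\ =\ \sum_{B}\ \CC_{B,S}(\MM^h_B),
\]
where $B$ ranges over the frames that contain $S$.
\end{lem}
\begin{proof}
Let $\Gamma$ be obtained from a frame $B$ by attaching pieces $\Gamma_1,\dots,\Gamma_r$ along $T_1,\dots,T_r$. Let $\bar g$ list the vectors $b_U(\Gamma_i)$, for all $i$ and all nonempty $U\subseteq\Gamma_i\setminus T_i$, and call the corresponding variables $x_{i,U}$. We first show that
\begin{equation}\label{eq:glue}
b(\Gamma)\ =\ \Psi_{\bar g}\big|_{x_{i,U}\,=\,\delta^U}.
\end{equation}

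The image of a match is a prime set, and the clique $T_i$ separates $\Gamma_i\setminus T_i$ from the rest of $\Gamma$. So a match that meets $\Gamma_i\setminus T_i$ lies inside $\Gamma_i$. Thus every match in $\Gamma$ is either a match in $B$, or an inner match of exactly one $\Gamma_i$, and not both. In particular, an atom of $\At(\Gamma_i)\setminus\At(T_i)$ has the same equation in $\Gamma$ as in $\Gamma_i$.

By uniqueness of solutions, we may solve these equations first. The inner matches of $\Gamma_i$ then contribute $b(\Gamma_i)=\sum_U\delta^Ub_U(\Gamma_i)$ to the equations of the atoms of $\At(B)$. What remains is the system of Section~\ref{sec:coef}, with $\delta^U$ in place of $x_{i,U}$. This proves \eqref{eq:glue}.

\smallskip\noindent
($\subseteq$) Suppose that the $\Gamma_i$ have height at most $h$. By \eqref{eq:glue}, every coefficient of $b(\Gamma)$ is a sum of coefficients of $\Psi_{\bar g}$. The vectors of $\bar g$ belong to $\MM_B^h$, so by Lemma~\ref{lem:indep} these coefficients belong to $\CC_{B,S}(\MM_B^h)$.

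\smallskip\noindent
($\supseteq$) Fix $B$. Call a vector in $\Lambda^{\At(S)}$ \emph{good} if its coefficients in the basis $\delta^U$ all belong to $\LL_S^{h+1}$. Good vectors form a vector space over $\Q$. For a list $(g_1,\dots,g_r)$, let $\Theta(g_1,\dots,g_r)\in\Lambda^{\At(S)}$ be the coefficient of $x_1\cdots x_r$ in its series $\Psi$.

The series $\Psi_{\bar g}$ depends on $\bar g$ and $\bar x$ only through $\sum_ix_ig_i$. Replacing each $x_i$ by a sum of $a_i$ new variables, we see that the coefficient of $\bar x^a$ in $\Psi_{\bar g}$ is
\[
\frac{1}{a_1!\cdots a_q!}\ \Theta(\underbrace{g_1,\dots,g_1}_{a_1},\dots,\underbrace{g_q,\dots,g_q}_{a_q}).
\]
The module $\MM_B^h$ is generated by finitely many coefficients of behaviors of pieces of height at most $h$. So it suffices to prove that
\[
\Theta\bigl(b_{U_1}(\Gamma_1),\dots,b_{U_r}(\Gamma_r)\bigr)
\]
is good whenever each $\Gamma_i$ is a piece of height at most $h$ over an interface $T_i$ contained in $B$, and $\emptyset\neq U_i\subseteq\Gamma_i\setminus T_i$. Repetitions are allowed in this list.

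We use induction on $\sum_i(|U_i|-1)$. Attach disjoint copies of $\Gamma_1,\dots,\Gamma_r$ to $B$. This gives a piece $\Gamma$ over $S$ of height at most $h+1$. Regard $b(\Gamma)$ as a polynomial over $\Lambda$ in the variables $\delta_v$ with $v\notin B$. Its coefficient at $\delta^{U_1}\cdots\delta^{U_r}$ is good, by the definition of $\LL_S^{h+1}$. Since $\delta_v^2=0$, formula \eqref{eq:glue} shows that this coefficient equals
\[
\sum_{\pi_1,\dots,\pi_r}\Theta\bigl((b_U(\Gamma_i))_{1\leq i\leq r,\ U\in\pi_i}\bigr),
\]
where $\pi_i$ ranges over the partitions of $U_i$ into nonempty sets. The term in which every $\pi_i$ has a single class is the one we want. Every other term has the same total number of vertices divided among more sets, so it is good by the induction hypothesis. Hence the remaining term is good as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Up to isomorphism, there are finitely many interfaces $S$ and finitely many pairs $(B,S)$, and all our constructions commute with isomorphisms. Start with $\LL_S^0=0$. By Lemmas~\ref{lem:compute} and~\ref{lem:step}, generators of all the modules $\LL^{h+1}_S$ can be computed from generators of all the modules $\LL_T^h$.

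Each of the finitely many chains $\LL^0_S\subseteq\LL^1_S\subseteq\cdots$ stabilizes. So we reach an $h$ with $\LL^{h+1}_S=\LL^h_S$ for all $S$, and we can recognize when this happens. By Lemma~\ref{lem:step}, no module changes afterwards, and hence $\LL_S=\LL_S^h$. It remains to check the condition of Lemma~\ref{lem:test} on the generators.
\end{proof}

\subsection{Discussion}

Theorem~\ref{thm:main} contains the corresponding result for set semantics. Given a program, add a nullary predicate $Z$ with the rules $Z\leftarrow{}$ and $Z\leftarrow Z$, and put $Z$ in the body of each output rule. All values then become $0$ or $\infty$, so bag equivalence becomes set equivalence. It follows that bag equivalence is {\sc 2ExpTime}-hard already for monadic programs \cite{BBS12}, and undecidable for unrestricted programs \cite{Shmueli93}.

The provenance result also covers numerical weights. For a frontier-guarded program and a fixed database, the number of proof trees with $m$ occurrences of facts is at most exponential in $m$. So provenance series converge near the origin. Two such programs therefore agree for all nonnegative real weights on facts iff they are provenance equivalent, and this is decidable.

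Guardedness enters the counting argument through \eqref{eq:glue}: an intensional atom cannot have arguments on both sides of a separating clique. This fails for chain programs, with rules such as $A(x,y)\leftarrow B(x,z),C(z,y)$. Their provenance equivalence is the multiplicity equivalence problem for context-free grammars, which is a long-standing open problem \cite{BCNSW23}. Our proof does not apply to it.

\section{Conclusions}
\label{sec:concl}

We have shown that guarded recursion keeps equivalence decidable when derivations are counted. Figure~\ref{fig:summary} places the results among the known ones.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
& bag and bag-set & provenance & bag \\
& equivalence & equivalence & containment\\ \hline
unions of conj.\ queries & decidable \cite{CV93,Green11} & decidable \cite{Green11} & undecidable \cite{IR95}\\ \hline
frontier-guarded & decidable (Thm.~\ref{thm:main}) & decidable (Thm.~\ref{thm:main}) & undecidable\\ \hline
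clique-guarded & decidable (Thm.~\ref{thm:main}) & not treated here & undecidable\\ \hline
\end{tabular}
\end{center}
\caption{Comparing queries with multiplicities. Each class contains the one above it.}
\label{fig:summary}
\end{figure}

Two questions remain. The first is complexity. Termination rests on ascending chains of modules, and we have not derived an explicit upper bound. The second is provenance equivalence for all clique-guarded programs. There, splitting may produce cycles of rules without existential variables, and the coefficients of a behavior are then power series rather than polynomials. A natural next step is to carry out the saturation over rings of algebraic power series.

\end{document}
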